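\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bib}[1]{\par\vspace{1ex}\noindent[#1]\,}

\begin{document}

\begin{center}
{\Large\bf The Maximum Principle and Limits of Moishezon Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} We give a short proof of Popovici's theorem that a deformation limit of Moishezon manifolds is Moishezon. It uses no Gauduchon metrics, volume estimates or cycle spaces. The known difficulty is that line bundles in a fixed Chern class may have transition functions whose logarithms acquire a pole along the limiting fibre. We rescale the logarithms of the moduli of their sections and take upper limits along rays in the base. Opposite rays give local plurisubharmonic functions on the limiting fibre whose sum is globally defined, hence constant, and this lowers the order of the pole. The outcome is a line bundle on the total space of the family that is big on every fibre.}

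\section{Introduction}\label{section:introduction}

Our purpose is to give a simple proof of the following theorem, which is the main result of Popovici's paper [Pop19] and goes back to [Pop09] and [Pop10].

\begin{The}\label{The:main} Let $B\subset\C^N$, $N\geq 1$, be an open ball centred at $0$ and let $\pi:\Xc\to B$ be a holomorphic family of compact complex manifolds $X_t:=\pi^{-1}(t)$. If all the $X_t$ with $t\neq 0$ are Moishezon, then so is $X_0$.
\end{The}

Here, a {\it holomorphic family} is a proper holomorphic submersion between complex manifolds. A compact complex manifold $Y$ is {\it Moishezon} if it has a modification $\mu:\widetilde Y\to Y$ with $\widetilde Y$ a projective manifold.

The theorem reduces at once to families with connected fibres over a disc. From now on, unless otherwise stated, $\pi:\Xc\to D$ is a holomorphic family over an open disc $D\subset\C$ centred at $0$, with connected fibres of dimension $n$. We write $\tau$ for $\pi$ viewed as a holomorphic function on $\Xc$, and $\Xc_V:=\pi^{-1}(V)$ for $V\subset D$. A subscript $t$ denotes restriction to $X_t$. What we actually prove is the following stronger statement.

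\begin{The}\label{The:bundle} If uncountably many fibres of $\pi:\Xc\to D$ are Moishezon, there is a holomorphic line bundle $L$ on $\Xc$ such that $L_t$ is {\bf big} for every $t\in D$.
\end{The}

\subsection{Standard tools}\label{subsection:tools}

We rely only on the textbook facts listed here. All line bundles are holomorphic.

\vspace{1ex}

{\bf (A) Chern classes.} By Ehresmann's theorem, the restriction maps $H^k(\Xc,\,A)\to H^k(X_t,\,A)$ are isomorphisms for $A=\Z$ and $A=\C$. In particular, $H^2(\Xc,\,\Z)$ is countable. The first Chern class $c_1$ is the connecting homomorphism of the exponential sequence. Thus, on any complex manifold, an integral $2$-class is the Chern class of a line bundle if and only if its image in $H^2(\Oc)$ vanishes. We denote the image of $c\in H^2(\Xc,\,\Z)$ by $$o(c)\in H^2(\Xc,\,\Oc_\Xc).$$

{\bf (B) Grauert's theorems} ([GR84, Chapter 10]). The sheaf $R^2\pi_\star\Oc_\Xc$ is coherent. Every open set $V\subset D$ is Stein, so Cartan's Theorem B and the Leray spectral sequence give $$H^2(\Xc_V,\,\Oc_\Xc)=H^0(V,\,R^2\pi_\star\Oc_\Xc).$$ For every line bundle $L$ on $\Xc_V$ and every integer $d$, the set $\{t\in V\mid h^0(X_t,\,L_t)\geq d\}$ is a closed analytic subset of $V$.

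\vspace{1ex}

{\bf (C) Big line bundles} ([MM07, $\S2.2$, in particular Theorem 2.2.15]). Let $Y$ be a compact connected complex manifold of dimension $n$. A line bundle $L$ on $Y$ is {\it big} if $\limsup_m m^{-n}h^0(Y,\,L^m)>0$, and $Y$ is Moishezon if and only if it carries a big line bundle. If $L$ is big, some power $L^q$, $q\geq 1$, has sections $s_0,\dots,s_n$ whose ratios $s_j/s_0$ are local coordinates at some point. Counting monomials in these sections gives \begin{equation}\label{eqn:growth}h^0(Y,\,L^{qm})\geq\binom{m+n}{n}\hspace{3ex}\mbox{for all }m\geq 1.\end{equation}

{\bf (D) On a Moishezon manifold, bigness depends only on $c_1$.} For projective manifolds, see [Laz04, Corollary 2.2.8]. The general case follows by pulling back under a modification $\mu:\widetilde Y\to Y$ with $\widetilde Y$ projective, since $H^0(\widetilde Y,\,\mu^\star L^m)=H^0(Y,\,L^m)$.

\vspace{1ex}

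{\bf (E) Plurisubharmonic (psh) functions} ([Dem12, Chapter I, $\S5$]). By convention, a psh function is not identically $-\infty$ on any component of its domain, so it is locally integrable. If a sequence of psh functions on a ball is uniformly bounded above, the upper semicontinuous regularisation $(\sup_j\varphi^j)^\star$ of its supremum is psh. A decreasing limit of psh functions on a ball is psh or identically $-\infty$. By the maximum principle, a psh function on a compact connected manifold is constant.

\subsection{Earlier proofs}\label{subsection:earlier}

Suppose that $h^{0,\,1}(X_t)$ is constant or that $X_0$ has a strongly Gauduchon metric. Theorem \ref{The:main} was proved under either assumption by Popovici [Pop13] for projective fibres, and by Barlet [Bar15] for Moishezon fibres. Under the same assumptions, Rao and Tsai [RT21] showed that uncountably many Moishezon fibres suffice. They select a class $c$ by a countability argument, as in [Pop13], realise it by a line bundle on $\Xc$ and conclude by semicontinuity. The obstacle to this plan in general is that $o(c)$ might be a non-zero {\it torsion} section of $R^2\pi_\star\Oc_\Xc$. See also Koll\'ar [Kol22, Theorem 21].

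The arguments that need no assumption on $X_0$ go through a bound on volumes with respect to a smooth family of Gauduchon metrics. In [Pop19], the bound for divisors is derived from an analysis of the Fr\"olicher spectral sequence. Barlet's preprint [Bar17] proposes to derive it from a differential inequality. The shortest derivation we know, and the work closest to ours, is that of Rao [Rao24]. Starting from a relation $\tau^k\,o(c)=0$ and the $\partial\bar\partial$-lemma, he writes the volume of a divisor in $X_t$ as $a(t)+\re(t^{-k}b(t))$ with $a$ and $b$ smooth. He then shows, by Taylor and Fourier expansions, that such a function is bounded if it is non-negative in all directions around $0$. In these three papers, the bound is combined with Bishop's theorem to get the properness of the components of the relative Barlet space of divisors. The conclusion then comes from the theorems of Campana [Cam81] or Barlet [Bar15] on algebraic dimensions.

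Li [Li24] uses the same scalar estimate as Rao and treats projective fibres by elliptic compactness. Liu and Shen [LS26, Lemma 1.3] give a more general form of the volume bound.

Theorem \ref{The:bundle} was conjectured in the introduction of [RT21]. It can also be deduced from [Rao24, Theorem 1.5] together with [RT21], so our contribution is the proof and not the statement.

\subsection{The method of this paper}\label{subsection:method}

We follow the plan of Rao and Tsai and show directly that the torsion class $o(c)$ vanishes. A relation $\tau^k\,o(c)=0$ provides line bundles on the fibres $X_t$, $t\neq 0$, with transition functions $\exp(2\pi i\,h_{\alpha\beta}/t^k)$. Let $(s_\alpha)$ be a section of one of them. On an overlap, the functions $|t|^k\log|s_\alpha|$ differ by a bounded term, and this term changes sign when $t^k$ approaches $0$ from the opposite direction. The upper limits taken along two such directions therefore add up to a global psh function on $X_0$. Its constancy allows us to replace $k$ by $k-1$.

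The idea of playing positivity in all directions against a pole of finite order is already in [Rao24] and [Li24], where it is applied to a number, the volume. What is new here is to apply it to the local psh functions themselves. This removes the obstruction $o(c)$, after which semicontinuity of $h^0$ finishes the proof. Compared with [Rao24], which also uses (B), we dispense with Gauduchon metrics and their smooth variation, the $\partial\bar\partial$-lemma, the volume estimate, Bishop's theorem, cycle spaces and the theorems on algebraic dimensions. Their place is taken by the two elementary lemmas of $\S$\ref{section:weights} and the facts (C) and (D). Theorems \ref{The:bundle} and \ref{The:main} are proved in $\S$\ref{section:bundles}.

\section{Plurisubharmonic weights}\label{section:weights}

The two lemmas of this section are variations on classical facts: Hartogs's lemma on sequences of psh functions, and the absence of lines in the pseudo-effective cone.

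\begin{Def}\label{Def:weight} Let $(Y_\alpha)$ be an open cover of a complex manifold $Y$ and let $g=(g_{\alpha\beta})$ be a family of functions $g_{\alpha\beta}:Y_\alpha\cap Y_\beta\to\R$. A {\bf psh weight} for $g$ on $Y$ is a family of psh functions $\varphi_\alpha$ on $Y_\alpha$ such that $$\varphi_\alpha=\varphi_\beta+g_{\alpha\beta}\hspace{3ex}\mbox{on }Y_\alpha\cap Y_\beta.$$
\end{Def}

\subsection{Passing to the limiting fibre}\label{subsection:limit}

Let $\Bb\subset\C^n$ be the open unit ball and let $K\subset\Bb$ be the concentric closed ball of radius $1/2$. An {\it adapted cover} of $\Xc$ is a finite cover by holomorphic charts $U_\alpha\simeq\Bb\times D$, in which $\pi$ is the second projection, such that the subsets $K_\alpha\simeq K\times D$ still cover $\Xc$.

Given any open cover of $\Xc$, we can shrink $D$ about $0$ and find an adapted cover whose members are relatively compact in members of the given one. Indeed, since $\pi$ is a submersion, each $x\in X_0$ is the centre of a chart $2\Bb\times D_x$ contained in a member of the given cover. Finitely many of the sets $\frac12\Bb\times D_x$ cover $X_0$. Since $\pi$ is proper, they cover $\pi^{-1}(D')$ for a small disc $D'$ that is relatively compact in each of these $D_x$, and we replace $D$ by $D'$.

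\begin{Lem}\label{Lem:limit} Let $(U_\alpha)$ be an adapted cover of $\Xc$ and let $g_{\alpha\beta}:U_\alpha\cap U_\beta\to\R$ be bounded continuous functions. If $g$ has a psh weight on $X_{t_j}$ for each term of a sequence $t_j\to 0$, then $g$ has a psh weight on $X_0$.
\end{Lem}

\noindent{\it Proof.} Let $(\varphi^j_\alpha)_\alpha$ be a psh weight on $X_{t_j}$. After subtracting a constant that depends only on $j$, we have \begin{equation}\label{eqn:normalisation}\max_\alpha\ \max_{K_\alpha\cap X_{t_j}}\varphi^j_\alpha=0.\end{equation} Every point of $U_\alpha\cap X_{t_j}$ lies in some $K_\beta$, and at that point $\varphi^j_\alpha=\varphi^j_\beta+g_{\alpha\beta}\leq g_{\alpha\beta}$. So the functions $\varphi^j_\alpha$ are uniformly bounded above. For $x\in U_\alpha\cap X_0$, put $$\varphi_\alpha(x):=\inf_{W,\,l}\ \sup\,\{\varphi^j_\alpha(y)\mid j\geq l,\ y\in W\cap X_{t_j}\},$$ where $W$ ranges over the neighbourhoods of $x$ in $U_\alpha$ and $l$ over the positive integers. This definition involves no coordinates, and the continuity of $g_{\alpha\beta}$ gives \begin{equation}\label{eqn:gluing}\varphi_\alpha=\varphi_\beta+g_{\alpha\beta}\hspace{3ex}\mbox{on }U_\alpha\cap U_\beta\cap X_0.\end{equation}

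Now use the chart $U_\alpha$ to view $\varphi_\alpha$ and all the $\varphi^j_\alpha$ as functions on $\Bb$. Then $\varphi_\alpha$ is the decreasing limit of $(\sup_{j\geq l}\varphi^j_\alpha)^\star$ as $l\to\infty$. By (E), it is psh or identically $-\infty$.

Suppose that one $\varphi_\alpha$ is identically $-\infty$. By (\ref{eqn:gluing}), so is every $\varphi_\beta$ whose domain meets that of $\varphi_\alpha$. Since $X_0$ is connected, so are all the $\varphi_\beta$. However, by (\ref{eqn:normalisation}), there is an index $\beta$ such that, for infinitely many $j$, the function $\varphi^j_\beta$ vanishes at some point $z_j\in K$. Then $\varphi_\beta\geq 0$ at any cluster point of $(z_j)$, a contradiction. \hfill$\Box$

\subsection{Weights in opposite directions}\label{subsection:opposite}

\begin{Lem}\label{Lem:opposite} Let $Y$ be a compact connected complex manifold covered by coordinate balls $Y_\alpha$, and let $h=(h_{\alpha\beta})$ be a \v{C}ech $1$-cocycle of holomorphic functions on this cover. Suppose that $\re(\zeta h)$ has a psh weight on $Y$ for each $\zeta\in\{1,-1,i,-i\}$.

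Then the class of $h$ lies in the image of $H^1(Y,\,\C)\to H^1(Y,\,\Oc_Y)$.
\end{Lem}

\noindent{\it Proof.} Let $(\varphi^\zeta_\alpha)_\alpha$ be a psh weight for $\re(\zeta h)$. The sums $\varphi^\zeta_\alpha+\varphi^{-\zeta}_\alpha$ agree on overlaps. They define a psh function on $Y$, which must be a finite constant. Hence $-\varphi^\zeta_\alpha$ is psh as well, so $\varphi^\zeta_\alpha$ is pluriharmonic. On the ball $Y_\alpha$, it is the real part of a holomorphic function. We can therefore write $$f_\alpha:=\varphi^{1}_\alpha+i\,\varphi^{-i}_\alpha=u_\alpha+\overline{v}_\alpha$$ with $u_\alpha$ and $v_\alpha$ holomorphic on $Y_\alpha$. Since $f_\alpha-f_\beta=\re(h_{\alpha\beta})+i\re(-ih_{\alpha\beta})=h_{\alpha\beta}$, we get $$h_{\alpha\beta}-(u_\alpha-u_\beta)=\overline{v}_\alpha-\overline{v}_\beta.$$ The left-hand side is holomorphic and the right-hand side is antiholomorphic, so both are locally constant. Thus, $h$ is cohomologous to a cocycle of locally constant functions. \hfill$\Box$

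\section{Line bundles and deformations of complex structures}\label{section:bundles}

For every $t\in D$, multiplication by $\tau-t$ is an injective endomorphism of $\Oc_\Xc$ with cokernel $\Oc_{X_t}$. We will use both ends of the resulting exact sequence \begin{equation}\label{eqn:sequence}H^1(\Xc,\Oc)\longrightarrow H^1(X_t,\Oc)\stackrel{\delta_t}{\longrightarrow}H^2(\Xc,\Oc)\xrightarrow{\ \tau-t\ }H^2(\Xc,\Oc)\longrightarrow H^2(X_t,\Oc).\end{equation}

\subsection{Limits of Chern classes}\label{subsection:classes}

The next statement is the key step. It makes no assumption on $X_0$.

\begin{Prop}\label{Prop:no-torsion} Let $c\in H^2(\Xc,\,\Z)$ satisfy the following two conditions:

\vspace{1ex}

(i)\, $\tau^k\,o(c)=0$ for some integer $k\geq 0$;

(ii)\, for every $t\neq 0$, each line bundle on $X_t$ with Chern class $c_t$ has a positive power that admits a non-zero holomorphic section.

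\vspace{1ex}

\noindent Then $o(c)=0$ after shrinking $D$ about $0$.
\end{Prop}

\noindent{\it Proof.} Both conditions persist when $D$ is shrunk. By induction, it is enough to assume $k\geq 1$ and to prove that $\tau^{k-1}o(c)=0$ over a smaller disc.

On a sufficiently fine open cover $(U_\alpha)$ of $\Xc$, the class $c$ is represented by an integral \v{C}ech cocycle $(c_{\alpha\beta\gamma})$, and (i) provides holomorphic functions $h_{\alpha\beta}$ on $U_\alpha\cap U_\beta$ with \begin{equation}\label{eqn:cochain}h_{\alpha\beta}+h_{\beta\gamma}-h_{\alpha\gamma}=\tau^k\,c_{\alpha\beta\gamma}.\end{equation} After shrinking $D$ and refining the cover as in $\S$\ref{subsection:limit}, we may assume that the cover is adapted and that the $h_{\alpha\beta}$ are bounded. Since $k\geq 1$, the restriction $h_0$ of $h=(h_{\alpha\beta})$ to $X_0$ is a cocycle. By (\ref{eqn:cochain}) and the definition of the connecting homomorphism, \begin{equation}\label{eqn:connecting}\delta_0[h_0]=\tau^{k-1}\,o(c).\end{equation}

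Fix $t\neq 0$. By (\ref{eqn:cochain}), the functions $\exp(2\pi i\,h_{\alpha\beta}/t^k)$ are the transition functions of a line bundle on $X_t$ with Chern class $c_t$. By (ii), there are an integer $m\geq 1$ and holomorphic functions $s_\alpha$ on $U_\alpha\cap X_t$, all depending on $t$, that define a non-zero section of its $m$-th power: $$s_\alpha=\exp(2\pi i\,m\,h_{\alpha\beta}/t^k)\,s_\beta.$$ No $s_\alpha$ vanishes identically, because $X_t$ is connected. So the functions $\varphi_\alpha:=\frac{|t|^k}{2\pi m}\log|s_\alpha|$ are psh, and they satisfy $$\varphi_\alpha=\varphi_\beta+\re\big(\zeta(t)\,h_{\alpha\beta}\big),\hspace{3ex}\mbox{where }\zeta(t):=i\,|t|^k/t^k.$$

Now let $\zeta\in\{1,-1,i,-i\}$. Since $k\geq 1$, there is a ray issuing from $0$ on which $\zeta(t)=\zeta$. We have just shown that $\re(\zeta h)$ has a psh weight on every fibre above this ray. By Lemma \ref{Lem:limit}, it has one on $X_0$.

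Lemma \ref{Lem:opposite} then shows that $[h_0]$ comes from $H^1(X_0,\,\C)$. By (A), every element of $H^1(X_0,\,\C)$ extends to $H^1(\Xc,\,\C)$, so $[h_0]$ is the restriction of a class in $H^1(\Xc,\,\Oc_\Xc)$. The exactness of (\ref{eqn:sequence}) gives $\delta_0[h_0]=0$. By (\ref{eqn:connecting}), this means that $\tau^{k-1}o(c)=0$. \hfill$\Box$

\subsection{Limits of Moishezon manifolds}\label{subsection:Moishezon}

The rest of the argument follows Rao and Tsai [RT21], with Proposition \ref{Prop:no-torsion} replacing their extra assumption on $X_0$. The next lemma can be found in their paper. We include its proof.

\begin{Lem}\label{Lem:big} Let $V\subset D$ be a connected open set and let $L$ be a line bundle on $\Xc_V$. If $L_t$ is big for uncountably many $t\in V$, then $L_t$ is big for every $t\in V$.
\end{Lem}

\noindent{\it Proof.} Each big $L_t$ satisfies (\ref{eqn:growth}) for some $q$, so a single $q$ serves for uncountably many $t$. For this $q$ and any $m\geq 1$, the set of points $t\in V$ where $h^0(X_t,\,L_t^{qm})\geq\binom{m+n}{n}$ is uncountable. It is analytic by (B), so it equals $V$. Hence every $L_t$ is big. \hfill$\Box$

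\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:bundle}.} Every Moishezon fibre carries a big line bundle, and $H^2(\Xc,\,\Z)$ is countable. By (A), there are thus a class $c\in H^2(\Xc,\,\Z)$ and an uncountable set $E\subset D$ such that $c_t$ is the Chern class of a big line bundle on $X_t$ for every $t\in E$.

Using (B), view $o(c)$ as a section of the coherent sheaf ${\mathcal F}:=R^2\pi_\star\Oc_\Xc$. Since $D$ is a smooth curve, the torsion subsheaf ${\mathcal T}\subset{\mathcal F}$ has closed discrete support and ${\mathcal F}/{\mathcal T}$ is locally free. For $t\in E$, the restriction of $o(c)$ to $X_t$ is zero by (A), so $o(c)$ is divisible by $\tau-t$ thanks to (\ref{eqn:sequence}). The section of the vector bundle ${\mathcal F}/{\mathcal T}$ induced by $o(c)$ therefore vanishes at every point of $E$, hence identically. So $o(c)$ is a section of ${\mathcal T}$, and $$S:=\{t\in D\mid\mbox{the germ of }o(c)\mbox{ at }t\mbox{ is non-zero}\}$$ is closed and discrete in $D$.

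The open set $V:=D\setminus S$ is connected and $E\cap V$ is uncountable. By (B), $o(c)$ vanishes in $H^2(\Xc_V,\,\Oc_\Xc)$, so there is a line bundle $L$ on $\Xc_V$ whose Chern class is the restriction of $c$. By (D), $L_t$ is big for $t\in E\cap V$. By Lemma \ref{Lem:big}, it is big for all $t\in V$. It remains to see that $S$ is empty.

Suppose that $t_0\in S$. For every $t\in V$, the fibre $X_t$ is Moishezon by (C), and every line bundle on it with Chern class $c_t$ is big by (D). Moreover, the germ of $o(c)$ at $t_0$ is torsion, so it is annihilated by a power of $\tau-t_0$. Both conditions of Proposition \ref{Prop:no-torsion} thus hold over a small disc centred at $t_0$, once $t_0$ is taken as the origin. It follows that the germ of $o(c)$ at $t_0$ is zero, a contradiction. Hence $V=D$. \hfill$\Box$

\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:main}.} Restrict the family to the disc $D$ cut out on $B$ by a complex line through $0$. By Ehresmann's theorem, each connected component of the restricted total space is a family over $D$ with connected fibres, so we may assume that the fibres are connected. Uncountably many of them are Moishezon, so Theorem \ref{The:bundle} provides a big line bundle on $X_0$. By (C), $X_0$ is Moishezon. \hfill$\Box$

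\vspace{2ex}

Note that it is the Chern class that is carried across $X_0$, and not a prescribed line bundle. For example, let $C$ be an elliptic curve, $M$ an ample line bundle on $C$, and $\lambda\in H^1(C,\,\Oc_C)$ a non-zero class. The ample bundles $M\otimes\exp(2\pi i\,\lambda/t)$ have no limit as $t\to 0$. The locally constant cocycles in Lemma \ref{Lem:opposite} account for such twists, which are harmless because of (D). Iitaka dimensions smaller than $n$ are not determined by the Chern class. For this reason, the proof above does not cover the semicontinuity of smaller algebraic dimensions, which is proved in [Rao24] under a $\partial\bar\partial$-assumption and fails in general by [FP10].

\vspace{3ex}

\noindent{\bf References.}

\bib{Bar15} D. Barlet --- {\it Two Semi-continuity Results for the Algebraic Dimension of Compact Complex Manifolds} --- J. Math. Sci. Univ. Tokyo {\bf 22} (2015), 39--54.

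\bib{Bar17} D. Barlet --- {\it Gauduchon's Form and Compactness of the Space of Divisors} --- arXiv:1705.01743.

\bib{Cam81} F. Campana --- {\it R\'eduction alg\'ebrique d'un morphisme faiblement k\"ahl\'erien propre et applications} --- Math. Ann. {\bf 256} (1981), 157--189.

\bib{Dem12} J.-P. Demailly --- {\it Complex Analytic and Differential Geometry} --- online book, Institut Fourier, 2012.

\bib{FP10} A. Fujiki, M. Pontecorvo --- {\it Non-Upper-Semicontinuity of Algebraic Dimension for Families of Compact Complex Manifolds} --- Math. Ann. {\bf 348} (2010), 593--599.

\bib{GR84} H. Grauert, R. Remmert --- {\it Coherent Analytic Sheaves} --- Grundlehren der Math. Wiss. {\bf 265}, Springer, 1984.

\bib{Kol22} J. Koll\'ar --- {\it Moishezon Morphisms} --- Pure Appl. Math. Q. {\bf 18} (2022), 1661--1687.

\bib{Laz04} R. Lazarsfeld --- {\it Positivity in Algebraic Geometry I} --- Ergebnisse der Math. {\bf 48}, Springer, 2004.

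\bib{Li24} M.-L. Li --- {\it Holomorphic Limits of K\"ahler Manifolds} --- arXiv:2409.19957, revised version.

\bib{LS26} K. Liu, Y. Shen --- {\it Families of Compact Complex Manifolds with a K\"ahler Fibre} --- arXiv:2612.03350.

\bib{MM07} X. Ma, G. Marinescu --- {\it Holomorphic Morse Inequalities and Bergman Kernels} --- Progress in Math. {\bf 254}, Birkh\"auser, 2007.

\bib{Pop09} D. Popovici --- {\it Limits of Projective and $\partial\bar\partial$-Manifolds under Holomorphic Deformations} --- arXiv:0910.2032.

\bib{Pop10} D. Popovici --- {\it Limits of Moishezon Manifolds under Holomorphic Deformations} --- arXiv:1003.3605.

\bib{Pop13} D. Popovici --- {\it Deformation Limits of Projective Manifolds: Hodge Numbers and Strongly Gauduchon Metrics} --- Invent. Math. {\bf 194} (2013), 515--534.

\bib{Pop19} D. Popovici --- {\it Adiabatic Limit and Deformations of Complex Structures} --- arXiv:1901.04087.

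\bib{Rao24} S. Rao --- {\it Upper Semicontinuity of Algebraic Dimension I: Cycle Spaces and Torsion} --- arXiv:2407.02022, revised version.

\bib{RT21} S. Rao, I-H. Tsai --- {\it Deformation Limit and Bimeromorphic Embedding of Moishezon Manifolds} --- Commun. Contemp. Math. {\bf 23} (2021); arXiv:1901.10627.

\end{document}
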